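# Pinching the SU(2) weight foliation: a proof by normal families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varying the parabolic weight foliates the space of $SU(2)$ representations of a once-punctured Riemann surface. Daskalopoulos and Wentworth showed that these foliations converge when the surface is pinched, using uniform estimates for the Yang–Mills flow. We prove the convergence from the maximum principle, Montel's theorem, Schur's lemma and one Laurent coefficient. We also prove that the limit is a smooth foliation, except where a pinched curve bordering the punctured component has central holonomy. An example shows that this exception, which is missing from the original statement, is necessary.

## 1. Introduction

### Setting

Let $X$ be a closed oriented surface of genus $g\ge2$, and let $p\in X$. Put $X^*=X\setminus\{p\}$, $\Gamma=\pi_1(X^*)$ and $H=\operatorname{diag}(1,-1)$. A representation $\rho:\Gamma\to SU(2)$ has *weight* $\alpha=\alpha(\rho)\in(0,\frac12)$ if its holonomy around $p$ is conjugate to $e^{2\pi i\alpha H}$. It is then irreducible, since that loop is a product of commutators. The conjugacy classes of such representations form a smooth manifold $\mathcal R$.

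A conformal structure $\sigma$ on $X$ turns $\rho$ into a parabolic bundle. Changing the weight to $\beta$ and solving for the new flat metric gives a representation $\pi^\sigma(\rho,\beta)$ of weight $\beta$. The curves $\beta\mapsto\pi^\sigma(\rho,\beta)$ are the leaves of the foliation $\mathcal F^\sigma$ of [DW].

Let $\Phi$ be a system of disjoint essential, non-peripheral simple closed curves. Let $\sigma_0$ be a nodal conformal structure on $X_0=X^*\setminus\Phi$, so each component of $X_0$ is a compact Riemann surface minus finitely many points. Let $Y$ be the component with the puncture $p$. Define the closed sets

- $\mathcal R^\Phi$: the representations that are reducible on some component of $X_0$;
- $\mathcal Z$: the representations with $\rho(c)=\pm I$ for some $c\in\Phi$ bordering $Y$.

Choose disjoint closed unit coordinate discs at all punctures of $X_0$, and let $K$ be the complement of their interiors. Each $c\in\Phi$ has two discs, with coordinates $z$ and $w$.

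A *pinching sequence* $\sigma_n$ is obtained as follows. Take conformal structures on $X_0$ that converge smoothly to $\sigma_0$ and agree with it on the discs. Replace each pair of discs by the annulus $zw=\varepsilon_n$, where $0\ne\varepsilon_n=\varepsilon_n(c)\to0$. On the universal cover the gluing is $\log z+\log w=\log\varepsilon_n$, so the marking is a choice of $\arg\varepsilon_n\in\mathbb R$. The degenerations in [DW, §§4.2, 5.1] have $\arg\varepsilon_n=0$. We require only
$$\arg\varepsilon_n=o\big(\log(1/|\varepsilon_n|)\big).\tag{1}$$
Convergence along paths can be tested on sequences.

### Previous results

The Main Theorem of [DW] states that, under pinching, $\mathcal F^\sigma$ converges in the Hausdorff sense to a smooth foliation of $\mathcal R\setminus\mathcal R^\Phi$. The precise convergence statement is [DW, (5.1)]: $\pi^\sigma(\rho,\beta)$ converges for $\rho\notin\mathcal R^\Phi$ and $\beta$ near $\alpha(\rho)$.

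That proof uses degenerating cone metrics, uniform spectral and heat kernel estimates, branched covers, Råde's gradient inequality, and an $L^4$ estimate on the necks. I know of no other proof. In related work, Kim and Wilkin [KW] prove analytic dependence of harmonic metrics on the weights over a fixed surface. Biswas and Hurtubise [BH] construct compatible symplectic and holomorphic degenerations of the moduli spaces.

### Results

**Theorem 1.** *There are an open set $D\subset(\mathcal R\setminus\mathcal R^\Phi)\times(0,\frac12)$, containing $(\rho,\alpha(\rho))$ for all $\rho\notin\mathcal R^\Phi$, and a map $\pi^0:D\to\mathcal R\setminus\mathcal R^\Phi$. They depend only on the nodal structure and have the following properties.*

*(a) For every pinching sequence, $\pi^{\sigma_n}\to\pi^0$ at every point of $D$. The convergence is locally uniform in $\beta$ for each $\rho$, and locally uniform in $(\rho,\beta)$ where $\rho\notin\mathcal Z$.*

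*(b) For every $\rho\notin\mathcal R^\Phi$, the map $\beta\mapsto\pi^0(\rho,\beta)$, with $\beta$ near $\alpha(\rho)$, is a smooth arc through $\rho$. On $\mathcal U=\mathcal R\setminus(\mathcal R^\Phi\cup\mathcal Z)$ these arcs form a smooth one-dimensional foliation $\mathcal F^0$. Every compact arc of a leaf of $\mathcal F^0$ is the Hausdorff limit of the corresponding arcs of $\mathcal F^{\sigma_n}$.*

Thus the leaves converge to smooth arcs at **every** point of $\mathcal R\setminus\mathcal R^\Phi$. The wording in [DW] also says that these arcs form a smooth foliation across $\mathcal Z$. If $Y$ is a pair of pants, then $\mathcal Z\subset\mathcal R^\Phi$ and there is no difference. In general that clause is false, and some restriction on twisting such as (1) is needed as well.

**Theorem 2.** *For every $g\ge2$ there are a nodal structure with one node and a point $\rho\in\mathcal Z\setminus\mathcal R^\Phi$ such that:*

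*(a) no smooth one-dimensional foliation of a neighbourhood of $\rho$ contains the limit arcs in its leaves;*

*(b) without (1), $\pi^{\sigma_n}(\rho,\beta)$ need not converge to $\pi^0(\rho,\beta)$.*

The main contribution is the elementary proof of convergence in §§2–3. The description of the limit by a positivity condition at the nodes, and Theorem 2, are also new. Smoothness, which is asserted without proof in [DW, Definition 2.16], is proved in §4.

The idea is to take the limit of the holomorphic isomorphisms between the bundles, instead of following the flow. On a neck their entries are sums of real powers of $z$, and $z^\nu=\varepsilon^\nu w^{-\nu}$. For $\varepsilon>0$, crossing the neck therefore multiplies each coefficient by a positive number. This determines the unitary gluing in the limit.

Several tools are classical. Equivariant matrix functions go back to Weil [We]. Rescaling isomorphisms and using stability to show that the limit is invertible is a device of Donaldson [Do]. Section 4 uses the implicit function theorem on weighted spaces, as in [LM, KW]. Central holonomy is a familiar source of singularities in the symplectic picture [HJ, BH].

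## 2. Admissible maps

Let $\tilde X$ be the universal cover of $X^*$. A holomorphic map $f:\rho\to\rho'$ between two flat bundles is a holomorphic function $f:\tilde X\to M_2(\mathbb C)$ with
$$f(ax)=\rho'(a)f(x)\rho(a)^{-1}\qquad(a\in\Gamma).$$
A map *on $X_0$* is defined in the same way on the preimage $\tilde X_0\subset\tilde X$, with $a$ still ranging over all of $\Gamma$. We call the components of $\tilde X_0$ *sheets*.

The function $|f|^2=\operatorname{tr}f^*f$ descends to the surface. It is subharmonic, because $\partial_z\partial_{\bar z}|f|^2=|\partial_zf|^2$.

Conjugating $\rho$ and $\rho'$ multiplies $f$ on the two sides by constants in $SU(2)$. We do this freely to diagonalize the holonomies around the puncture or curve under discussion. For a sequence, the conjugating matrices converge along a subsequence.

### The puncture $p$

Let $\rho,\rho'$ have weights $\alpha,\beta$. In the coordinate $z$ at $p$,
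$$f=z^{\beta H}\,\hat f(z)\,z^{-\alpha H}$$
with $\hat f$ single-valued. Call $f$ **admissible** if $\hat f$ is holomorphic at $0$ and $\hat f_{21}(0)=0$. On $X_0$ we also require $f$ to be bounded near the other punctures. Products of admissible maps are admissible, and so are inverses of those with determinant one.

Let $\chi$ be a cutoff function in the disc at $p$, equal to $1$ near $p$. Let $T$ be the endomorphism $|z|^{(\alpha-\beta)\chi H}$ of the bundle of $\rho$, extended by the identity. Near $p$ the entries of $fT$ have moduli
$$|\hat f_{11}|,\qquad |z|^{2\beta}|\hat f_{12}|,\qquad |z|^{-2\beta}|\hat f_{21}|,\qquad |\hat f_{22}|.$$
Since $0<2\beta<1$, *$f$ is admissible if and only if $fT$ is bounded*. For equal weights, admissible just means bounded.

In [DW, Definition 2.10], $\pi^\sigma(\rho,\beta)$ is defined by applying the gauge transformation $T$ and running Simpson's flow. The flat limit of that flow differs from its starting point by a bounded complex gauge transformation of determinant one [Si, Theorem 1]. In our terms:

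> **(P)** On $(X,\sigma)$ there is an admissible map $f:\rho\to\pi^\sigma(\rho,\beta)$ with $\det f=1$.

Equivalently, the two representations have the same bundle and flag under the Mehta–Seshadri correspondence [MS]. This restatement of the definition is all that we use about $\pi^\sigma$.

### The nodes

Let $f$ be admissible on $X_0$. Fix a lift of $c\in\Phi$, and also write $c$ for the deck transformation $\log z\mapsto\log z+2\pi i$ along it. Diagonalize $\rho(c)$ and $\rho'(c)$. On the $z$ side each entry of $f$ is then a series $\sum_{k\in\mathbb Z}a_kz^{\nu+k}$ with $\nu$ real. Boundedness excludes negative powers. So $f$ has a limit $f^+$ as $z\to0$, namely its constant term. Likewise it has a limit $f^-$ as $w\to0$, and
$$\rho'(c)f^\pm=f^\pm\rho(c).\tag{2}$$

**Definition.** An admissible map $f$ on $X_0$ is **matched** if $\det f=1$ and $f^-(f^+)^{-1}$ is positive definite Hermitian at every lift of every $c\in\Phi$.

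We shall define $\pi^0(\rho,\beta)$ as the representation of weight $\beta$ that receives a matched map from $\rho$.

### Three lemmas

**Lemma 1.** *Let $f$ be a bounded holomorphic map between flat $SU(2)$ bundles on a compact Riemann surface minus finitely many points. Then $f$ is constant on the universal cover. If the source is irreducible, $f$ is a scalar multiple of a unitary matrix.*

*Proof.* The bounded subharmonic function $|f|^2$ extends subharmonically over the punctures, so it is constant. Hence $\partial_zf=0$. The matrix $f^*f$ commutes with the holonomy of the source, and Schur's lemma applies. ∎

**Lemma 2.** *Let $\rho_n\to\rho$ in $\mathcal R$, and let $\rho_n'$ have weights $\beta_n\to\beta\in(0,\frac12)$. Let $f_n:\rho_n\to\rho_n'$ be nonzero admissible maps, either all on $X_0$ or on the surfaces $(X,\sigma_n)$. Along a subsequence, $\rho_n'\to\rho'$ and $f_n/\max_K|f_n|$ converges locally uniformly on $\tilde X_0$ to a nonzero admissible map $\rho\to\rho'$.*

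*Proof.* The space $\operatorname{Hom}(\Gamma,SU(2))$ is compact, so we may assume that both sequences of representations converge. Rescale so that $\max_K|f_n|=1$. By the maximum principle, $|f_n|\le1$ on the necks, or on the punctured discs at the nodes. Also $|\hat f_n|\le1$ on the disc at $p$, since $|\hat f_n|=|f_n|$ on its boundary.

Montel's theorem, in converging local conformal coordinates, gives a convergent subsequence. Equivariance, these bounds, the condition $\hat f_{21}(0)=0$ and the equality $\max_K|f|=1$ all pass to the limit. ∎

Let $D$ be the set of pairs $(\rho,\beta)$, with $\rho\notin\mathcal R^\Phi$, satisfying this stability condition:

> If $f$ is an admissible map on $X_0$ from $\rho$ to a representation of weight $\beta$, and $\det f\equiv0$, then $f\equiv0$.

By Lemma 2, $D$ is open. By Lemma 1, it contains $(\rho,\alpha(\rho))$ for every $\rho\notin\mathcal R^\Phi$.

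**Lemma 3.** *Let $(\rho,\beta)\in D$, and let $f:\rho\to\rho'$ be matched, with $\alpha(\rho')=\beta$. Then $\rho'\notin\mathcal R^\Phi$, and the conjugacy class of $\rho'$ is determined by $(\rho,\beta)$.*

*Proof.* Suppose $\rho'$ is reducible on some component. Let $e$ be a parallel rank one projection over that component, and zero over the others. Then $ef$ is admissible, nonzero and of determinant zero. This contradicts $(\rho,\beta)\in D$.

Let $f_1:\rho\to\rho_1'$ also be matched, with $\alpha(\rho_1')=\beta$. The map $k=f_1f^{-1}$ is bounded, so by Lemma 1 it is a constant in $SU(2)$ on each sheet. At a lifted curve, the positive matrices $P=f^-(f^+)^{-1}$ and $P_1=f_1^-(f_1^+)^{-1}$ satisfy
$$P_1=\big[k^-(k^+)^{-1}\big]\,\big[k^+P(k^+)^{-1}\big].$$
Uniqueness of the polar decomposition gives $k^-=k^+$. Since $\tilde X$ is connected, $k$ is a single constant, and $\rho_1'=k\rho'k^{-1}$. ∎

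## 3. Convergence

**Proposition 4.** *Let $\sigma_n$ be a pinching sequence, and let $(\rho_n,\beta_n)\to(\rho,\beta)\in D$. Assume that $\rho\notin\mathcal Z$, or that $\rho_n=\rho$ for all $n$. Then $\rho_n'=\pi^{\sigma_n}(\rho_n,\beta_n)$ converges in $\mathcal R$, and its limit receives a matched map from $\rho$.*

*Proof.* By Lemma 3, it suffices to show that every subsequence has a further subsequence with such a limit.

**Step 1: the isomorphisms converge.** Take $f_n:\rho_n\to\rho_n'$ from (P), and let $m_n=\max_K|f_n|$. By Lemma 2 we may assume that $\rho_n'\to\rho'$ and that $f_n/m_n$ tends to a nonzero admissible map. Its determinant is the constant $\lim m_n^{-2}$, which is nonzero because $(\rho,\beta)\in D$. So $f_n$ itself converges to an admissible map $f:\rho\to\rho'$ with $\det f=1$.

**Step 2: crossing a neck.** Fix a lift of $c\in\Phi$. By (2), $\rho(c)$ and $\rho'(c)$ are conjugate. So we may write
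$$\rho_n(c)=\pm e^{2\pi i\gamma_nH},\qquad\rho_n'(c)=\pm e^{2\pi i\gamma_n'H},$$
with the same sign, where $\gamma_n,\gamma_n'\ge0$ have a common limit $\gamma\in[0,\frac14]$. The functions
$$z^{-\gamma_n'H}f_n\,z^{\gamma_nH}\qquad\text{and}\qquad w^{\gamma_n'H}f_n\,w^{-\gamma_nH}$$
are single-valued and holomorphic on the neck. Let $M_n^+$ and $M_n^-$ be their constant Laurent coefficients. Since $zw=\varepsilon_n$,
$$M_n^-=\varepsilon_n^{\gamma_n'H}\,M_n^+\,\varepsilon_n^{-\gamma_nH}.\tag{3}$$

These coefficients are averages over the fixed circles $|z|=1$ and $|w|=1$, so they converge to the corresponding coefficients for $f$. If $\gamma=0$, the limits are $f^\pm$. If $\gamma>0$, then $f^\pm$ are diagonal by (2), and they are the diagonal parts of the limits. In that case replace $M_n^\pm$ by their diagonal parts, which still satisfy (3). In both cases $M_n^\pm\to f^\pm$.

**Step 3: $f$ is matched.** We use the following observation.

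> $(*)$ If $\nu_n\in\mathbb R$ and $\varepsilon_n^{\nu_n}$ has a finite nonzero limit, then that limit is positive.

Indeed, $\nu_n\log|\varepsilon_n|$ is bounded, so $\nu_n\arg\varepsilon_n\to0$ by (1).

Suppose that $\gamma>0$, or that $\gamma_n=0$ for all $n$. Then $M_n^+$ commutes with $\gamma_nH$, and (3) gives
$$f^-(f^+)^{-1}=\lim\varepsilon_n^{(\gamma_n'-\gamma_n)H}.$$
This matrix is positive by $(*)$.

By hypothesis, the only remaining case is that $\gamma=0$ and $c$ does not border $Y$. Then $f^\pm\in SU(2)$ by Lemma 1. Equation (3) gives $f^-_{11}f^-_{22}=f^+_{11}f^+_{22}$, that is, $|f_{11}^-|=|f_{11}^+|$. So all corresponding entries of $f^+$ and $f^-$ have equal moduli. By (3) and $(*)$, the nonzero ones have equal arguments. Hence $f^-=f^+$. ∎

**Proof of Theorem 1(a).** Apply Proposition 4 to a constant sequence $(\rho,\beta)\in D$. It shows that some representation of weight $\beta$ receives a matched map from $\rho$. By Lemma 3 its class is unique and lies outside $\mathcal R^\Phi$. Call it $\pi^0(\rho,\beta)$. The definitions of $D$ and of a matched map involve only the nodal structure.

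Proposition 4 now says that $\pi^{\sigma_n}(\rho_n,\beta_n)\to\pi^0(\rho,\beta)$, and it applies to every subsequence of $\sigma_n$. This is the sequential criterion for locally uniform convergence to a continuous limit, both on $\{\rho\notin\mathcal Z\}$ and for fixed $\rho$. ∎

## 4. Smoothness

We prove Theorem 1(b). The analysis takes place on the fixed surface $Y$, and no degeneration is involved.

Fix $\rho_0\notin\mathcal R^\Phi$, of weight $\alpha_0$. If $\rho_0\notin\mathcal Z$, let $\rho_s$, with $s$ in a small ball, be a smooth family of representations parametrizing a neighbourhood of $\rho_0$ in $\mathcal R$. If $\rho_0\in\mathcal Z$, allow only $s=0$. We first show that $\pi^0(\rho_s,\beta)$ is smooth near $(s,\beta)=(0,\alpha_0)$.

**Step 1: a smooth family of flat metrics.** Give $Y$ a conformal metric with cylindrical ends, with coordinates $t=-\log|z|$ and $\theta=\arg z$. Trivialize the flat bundles $E_s$ of $\rho_s|_Y$, unitarily and smoothly in $s$, so that the connection on the $j$-th end is $d+i\gamma_j(s)H\,d\theta$. This is possible because eigenlines of noncentral holonomies vary smoothly, and frames on the ends extend over $Y$ since $SU(2)$ is simply connected.

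Let $A=A(s,\beta)$ be the unitary connection with $\bar\partial_A=T^{-1}\circ\bar\partial_{E_s}\circ T$. It equals $d+i\beta H\,d\theta$ near $p$, and its curvature has compact support. Let $\nabla$ be the flat connection induced by $A(0,\alpha_0)$ on endomorphisms.

On each end, Fourier expansion in $\theta$ splits $\nabla^*\nabla$ into the operators $-\partial_t^2+\nu^2$, with $\nu\in\mathbb Z\cup(\mathbb Z\pm2\gamma_j(0))$. Fix $\delta>0$ smaller than every nonzero $|\nu|$. Let $W^k=e^{-\delta t}L^2_k$ be the weighted Sobolev spaces. Let $\mathcal B$ be the sum of $W^3$ and the finite-dimensional space of cut-off parallel endomorphisms on the ends. On an end with noncentral holonomy these are the constant diagonal matrices, so the same space $\mathcal B$ serves for all $(s,\beta)$.

*Claim: on traceless Hermitian endomorphisms, $\nabla^*\nabla:\mathcal B\to W^1$ is an isomorphism.*

An element of the kernel is parallel, by integration by parts, and so vanishes by irreducibility.

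For surjectivity, first work on a full cylinder. There $e^{\delta t}\nabla^*\nabla e^{-\delta t}$ has Fourier multiplier $(\xi+i\delta)^2+\nu^2$, whose modulus is at least a positive constant times $1+\xi^2+\nu^2$. So $\nabla^*\nabla:W^3\to W^1$ is invertible on the cylinder. Solving on each end and cutting off reduces us to a compactly supported right-hand side.

Irreducibility and Rellich's lemma give $\|u\|_{L^2(K')}\le C_{K'}\|\nabla u\|_{L^2(Y)}$ for every compact $K'\subset Y$. The Riesz representation theorem therefore gives a solution with $\nabla u\in L^2$, and it is locally $L^2_3$. Far out on the ends it is harmonic of finite energy. Its Fourier expansion thus contains only parallel terms and the terms $e^{-|\nu|t}$ with $\nu\ne0$. Hence $u\in\mathcal B$, proving the claim.

For traceless Hermitian $u\in\mathcal B$, the metric $e^u$ is flat for $\bar\partial_A$ exactly when
$$N(s,\beta,u):=i*e^{u/2}\big(F_A+\bar\partial_A(e^{-u}\partial_Ae^u)\big)e^{-u/2}=0.$$
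By Sobolev multiplication in dimension two, $\mathcal B$ is a Banach algebra and $W^1,W^2$ are modules over it. Also $\partial_A$ maps $\mathcal B$ to $W^2$. So $N$ is a smooth map into the traceless Hermitian part of $W^1$. It vanishes at $(0,\alpha_0,0)$, where its $u$-derivative is a nonzero multiple of $\nabla^*\nabla$.

The implicit function theorem gives a smooth family of solutions $u(s,\beta)$. Then $h=T^{-1}e^uT^{-1}$ is a flat metric on $E_s$ with $\det h=1$, and $ThT$ is bounded.

**Step 2: recovering the matched map.** Let $f:\rho_s\to\rho'=\pi^0(\rho_s,\beta)$ be matched. Since $h$ is flat, $h=k^*k$ for a holomorphic map $k$ of determinant one from $E_s$ to a flat $SU(2)$ bundle on $Y$. The map $kf^{-1}=(kT)(fT)^{-1}$ is bounded, so it is unitary by Lemmas 1 and 3. Thus
$$f^*f=h\tag{4}$$
over $Y$. Over the other components, (4) holds with $h=I$, by Lemma 1.

It follows that on each sheet $f$ solves the linear equation $df=f\,h^{-1}\partial h$. Across a lifted curve, (4) and positivity give
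$$f^-=\Big(\big((f^+)^*\big)^{-1}h^-(f^+)^{-1}\Big)^{1/2}f^+,\tag{5}$$
where $h^-$ is the limit of $h$ on the $w$ side. The same formula holds with the sides exchanged.

Fix $x_0$ over $K$, and conjugate $\rho'$ so that $f(x_0)=h(x_0)^{1/2}$. For $a\in\Gamma$, join $x_0$ to $ax_0$ by a path that avoids the disc at $p$ and passes through finitely many nodes, along rays $\theta=\text{const}$. Since $W^2\subset e^{-\delta t}L^\infty\cap C^0$, the coefficient $h^{-1}\partial h$ is integrable along this path. It depends smoothly on $(s,\beta)$ in $L^1$.

Solving the linear equation and applying (5) are smooth operations. Hence $\rho'(a)=f(ax_0)\rho_s(a)f(x_0)^{-1}$ is smooth in $(s,\beta)$. The identity map is matched, so $\pi^0(\rho,\alpha(\rho))=\rho$. This gives the smooth arcs of Theorem 1(b).

**Step 3: the foliation.** By Step 2,
$$V(\rho)=\partial_\beta\pi^0(\rho,\beta)\big|_{\beta=\alpha(\rho)}$$
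is a smooth vector field on $\mathcal U$, and $d\alpha(V)=1$. Let $\mathcal F^0$ be its foliation.

Write $D_\rho=\{\beta:(\rho,\beta)\in D\}$. Let $\rho\in\mathcal U$, $\beta\in D_\rho$ and $\rho'=\pi^0(\rho,\beta)$. Then $\rho'\in\mathcal U$, by Lemma 3 and (2). Composing with the matched map and its inverse shows that $D_{\rho'}=D_\rho$.

On $\mathcal U$, a product of matched maps is matched. At a curve bordering $Y$, all the limits $f^\pm$ are diagonal by (2), so positivity is preserved. At any other curve they are unitary, and positivity means $f^+=f^-$. Therefore
$$\pi^0(\rho',\cdot)=\pi^0(\rho,\cdot).$$

Differentiating at $\beta$ shows that $\pi^0(\rho,\cdot)$ is an integral curve of $V$. The set $D_\rho$ is locally constant, hence constant, along each leaf, and it always contains $\alpha(\rho)$. So $\pi^0(\rho,\cdot)$ parametrizes the entire leaf through $\rho$ by an interval in $D_\rho$. Hausdorff convergence of compact arcs now follows from part (a). This completes the proof of Theorem 1. ∎

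## 5. Proof of Theorem 2

This section is not needed for Theorem 1.

**The example.** Let $\Sigma$ be a closed Riemann surface of genus $g-1$, with a point $p$. Take a flat $SU(2)$ bundle on $\Sigma\setminus\{p\}$ of weight $\alpha\in(0,\frac12)$. One exists because every element of $SU(2)$ is a commutator, and it is irreducible.

Step 1 of §4 gives flat metrics $h_\beta$ on this bundle for $\beta$ near $\alpha$. For $\beta\ne\alpha$, the function $\operatorname{tr}h_\beta$ is real analytic and unbounded at $p$, so it is nonconstant. Fix a sequence $\beta_j\to\alpha$ with $\beta_j\ne\alpha$. Outside a null set of pairs $(q^+,q^-)$,
$$\operatorname{tr}h_{\beta_j}(q^+)\ne\operatorname{tr}h_{\beta_j}(q^-)\quad\text{for all }j.$$

Identify one such pair to a node. Then $\Phi=\{c\}$ is a nonseparating curve and $X_0=Y=\Sigma\setminus\{p,q^+,q^-\}$. The flat bundle extends across $c$ and gives a representation $\rho\notin\mathcal R^\Phi$ with $\rho(c)=I$.

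Fix $\beta=\beta_j$ with $j$ large, and let $f:\rho\to\rho'=\pi^0(\rho,\beta)$ be matched. The proof of (4) gives $f^*f=h_\beta$, so $|f^+|\ne|f^-|$. Consider the positive matrices
$$P=f^-(f^+)^{-1},\qquad Q=(f^+)^*f^-=(f^+)^*Pf^+.$$
Both have determinant one. Neither is $I$, because $|f^+|\ne|f^-|$ and $|M^{-1}|=|M|$ on $SL_2(\mathbb C)$. So neither is scalar.

By Lemma 1 and Schur's lemma, we also have:

> $(**)$ Every admissible map $\tilde f:\rho\to\rho'$ with $\det\tilde f=1$ equals $\pm f$ on each sheet.

Steps 1 and 2 of Proposition 4 use neither (1) nor the hypothesis concerning $\mathcal Z$, so we may apply them below.

**(a)** Choose an orthonormal basis in which $Q$ is not diagonal. Since $c$ belongs to a free basis of $\Gamma$, there are $\rho_n\to\rho$ with $\rho_n(c)=e^{2\pi iH/n}$ in this basis. For large $n$, we have $\rho_n\in\mathcal U$ and $(\rho_n,\beta)\in D$.

Suppose that $\pi^0(\rho_n,\beta)\to\rho'$. By Theorem 1(a), we can choose real $\varepsilon_n>0$ so small that $\varepsilon_n^{1/n}\to0$ and $\pi^{\sigma_n}(\rho_n,\beta)\to\rho'$. Step 1 gives a limit map $\tilde f:\rho\to\rho'$. Equation (3), with $\gamma_n=1/n$, gives
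$$(M_n^-)_{12}=\varepsilon_n^{\gamma_n'+1/n}(M_n^+)_{12}\to0,\qquad(M_n^+)_{21}=\varepsilon_n^{\gamma_n'+1/n}(M_n^-)_{21}\to0.$$
Hence $(\tilde f^+)^*\tilde f^-$ is lower triangular. By $(**)$ it equals $\pm Q$. A triangular Hermitian matrix is diagonal, contradicting the choice of basis.

Thus, for every large $j$, there are $\rho_n\to\rho$ in $\mathcal U$ with $\pi^0(\rho_n,\beta_j)\not\to\pi^0(\rho,\beta_j)$.

Now suppose that a smooth foliation near $\rho$ contains the limit arcs in its leaves. These arcs are parametrized by the weight, so the foliation is generated by a smooth vector field $V$ with $d\alpha(V)=1$. Its flow agrees with $\pi^0$ on $\mathcal U$ and along the arc through $\rho$. Continuity of this flow near $(\rho,\alpha)$ contradicts the previous paragraph.

**(b)** Take $\rho_n=\rho$ and $\log\varepsilon_n=-(1+i\tau)n$, with $\tau\in\mathbb R$. These surfaces converge to $\sigma_0$ in augmented Teichmüller space, whose topology puts no condition on the twist about a pinched curve. By (3), a limit map satisfies
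$$\tilde f^-(\tilde f^+)^{-1}=e^{-(1+i\tau)rH},\qquad r=\lim n\gamma_n'\ge0.$$
If $\pi^{\sigma_n}(\rho,\beta)\to\rho'$, then by $(**)$ this matrix is conjugate to $\pm P$. So $e^r>1$ is the larger eigenvalue of $P$, which does not depend on $\tau$, and $\tau r\in\pi\mathbb Z$. This fails for all but countably many $\tau$. ∎
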